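\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\site}[1]{\langle #1 \rangle}
\newcommand{\col}{\operatorname{col}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Short Proofs of the Tight Bounds\\for Self-Assembly by Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short proofs of two results of Hescott, Malchik, and Winslow on \emph{insertion systems}, the model of growing linear polymers due to Dabby and Chen.
First, these systems express exactly the context-free languages.
Second, $k$ monomer types suffice to build a polymer of length $n = 2^{\Theta(k^{3/2})}$ deterministically in $O(\log^{5/3}(n))$ expected time, and neither the number of types nor the time can be improved.
The proofs view an insertion site as a three-symbol shift register.
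This reduces the main construction from 23 families of monomers to three rules, each taken with both signs.
\end{abstract}

\section{Introduction}

In \emph{algorithmic self-assembly}, structures are built by local interactions among simple particles.
In passive models, such as the tile assembly model of Winfree~\cite{Winfree}, a particle never moves once attached, and growth is confined to the boundary.
\emph{Active} models, such as the nubots of Woods et al.~\cite{Woods}, let a structure grow everywhere at once, and hence exponentially fast.
The \emph{insertion systems} of Dabby and Chen~\cite{DC} achieve this with one operation, which they implement in DNA: a monomer enters a chain between two adjacent monomers.

Hescott, Malchik, and Winslow~\cite{HMW}, extending a conference paper of Malchik and Winslow~\cite{MW}, determined both the expressive power of this model and the best possible length and speed of deterministic growth.
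Their grammar simulation passes through an intermediate class of grammars and a case analysis of adjacent monomers.
Their growth construction is a counter with three separate increment procedures, 23 families of monomers, and 15 families of auxiliary symbols.
The companion paper~\cite{HMW2} uses the same two designs, and we know of no later simplification.

Here we reprove all the theorems of~\cite{HMW} from the definitions.
The starting point is a change of notation in which a site is a word $xyz$ and every insertion, of either sign, has the form
\[ xyz \;\longrightarrow\; uxy,\ \ yzv. \]
A grammar can then be simulated directly, with one insertion per derivation step.
A counter is incremented by three shifts in one direction, and is duplicated at no extra cost by a shift in the other.
Both lower bounds follow from one weighted count of sites; for the time bound, this also closes a gap in the earlier argument (see Section~\ref{sec:negative}).

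\section{Definitions}

Sections~\ref{sec:grammars}--\ref{sec:expression} recall the definitions of~\cite{HMW}.
Section~\ref{sec:shifts} introduces the notation used in the proofs.

\subsection{Grammars}
\label{sec:grammars}

A \emph{context-free grammar} $\mathcal{G}$ has terminals, non-terminals, a start symbol $S$, and rules that rewrite a non-terminal as a string.
Its \emph{language} $L(\mathcal{G})$ consists of the strings of terminals derivable from $S$.
Every context-free language has a grammar in \emph{Chomsky normal form}: each rule is $A \to BC$ with $B, C$ non-terminals or $A \to t$ with $t$ a terminal, except that $S \to \varepsilon$ is allowed if $S$ is on no right-hand side.

\subsection{Insertion systems}
\label{sec:systems}

\textbf{Formal model.}
An \emph{insertion system} $\mathcal{S} = (\Sigma, \Delta, Q, R)$ uses the symbols $s$ and $s^*$ for $s \in \Sigma$, with \emph{complements} $\overline{s} = s^*$ and $\overline{s^*} = s$.
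The finite set $\Delta$ of \emph{monomer types} consists of signed quadruples $(a,b,c,d)^\pm$ of symbols.
Each type $m$ has a \emph{concentration} $\gamma(m) \geq 0$, and these sum to at most~1.
The end monomers $Q$ and $R$ are pairs of symbols.

A \emph{polymer} is a sequence $Q m_1 \cdots m_{n-2} R$ with $m_i \in \Delta$, and its \emph{length} is $n$.
The last two symbols of a monomer and the first two of the next form a \emph{site} $(a,b)(c,d)$, which must have $\overline{a} = d$ or $\overline{b} = c$.
Sites \emph{accept} monomers of $\Delta$ in just two cases:
\begin{enumerate}
\item A site with $\overline{a} = d$ and $\overline{b} \neq c$ accepts those of the form $(\overline{b}, \cdot, \cdot, \overline{c})^+$.
\item A site with $\overline{a} \neq d$ and $\overline{b} = c$ accepts those of the form $(\cdot, \overline{a}, \overline{d}, \cdot)^-$.
\end{enumerate}
A \emph{run} starts from the \emph{initiator} $QR$ and repeatedly inserts a monomer at a site that accepts it.
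The waiting times are independent and exponential, with rate $\gamma(m)$ for a monomer of type $m$.

A polymer is \emph{constructed} if some run reaches it, and \emph{terminal} if its sites accept nothing.
The system \emph{deterministically constructs} $P$ if every constructed polymer other than $P$ is non-terminal and shorter than $P$.
In that case every run, continued as long as possible, ends in $P$.

\textbf{Insertion trees.}
A run is recorded by a binary \emph{insertion tree}.
The root is the site of the initiator, and a site receiving a monomer has the two new sites as children.
If the run reaches length $n$, the tree has $n-1$ leaves.
When every site that arises accepts at most one type, there is a unique maximal tree, and runs differ only in the order in which they expand its nodes.
If this tree is finite, the system is deterministic, and its construction time $T$ is the largest sum of waiting times along a root-to-leaf path.

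\subsection{Expressive power}
\label{sec:expression}

The \emph{string} of a polymer lists its symbols in order; equivalently, it is the concatenation of its sites.
The strings of the constructed terminal polymers form the language $L(\mathcal{S})$.
A grammar $\mathcal{G}$ \emph{expresses} $\mathcal{S}$ if $L(\mathcal{G}) = L(\mathcal{S})$.
Conversely, $\mathcal{S}$ \emph{expresses} $\mathcal{G}$ if there are an integer $\kappa$ and a map $g$, sending each symbol to a terminal or to $\varepsilon$, such that $g(L(\mathcal{S})) = L(\mathcal{G})$ and $g$ never erases $\kappa$ consecutive symbols of a string in $L(\mathcal{S})$.

\subsection{Sites as shift registers}
\label{sec:shifts}

A site contains a complementary pair, so three symbols describe it.
For any symbols $x,y,z,u,v$, define
\begin{align*}
\site{xyz}^- &= (x,y)(\overline{y},\overline{z}), & [x,z \mapsto u,v]^- &= (\overline{u},\overline{x},z,v)^-,\\
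\site{xyz}^+ &= (y,z)(\overline{x},\overline{y}), & [x,z \mapsto u,v]^+ &= (\overline{z},\overline{v},u,x)^+.
\end{align*}
Every site and every monomer type can be written this way.

\begin{lemma}
\label{lem:shift}
If $x = z$, the site $\site{xyz}^\pm$ accepts nothing.
Otherwise it accepts exactly the types $[x,z \mapsto u,v]^\pm \in \Delta$ of its own sign, and the new sites are, from left to right,
\[ \site{xyz}^- \longrightarrow \site{uxy}^+,\ \site{yzv}^+ \qquad\text{and}\qquad \site{xyz}^+ \longrightarrow \site{yzv}^-,\ \site{uxy}^-. \]
\end{lemma}

\begin{proof}
The claims about acceptance restate the two cases of Section~\ref{sec:systems}.
The insertions give $(x,y)(\overline{u},\overline{x},z,v)(\overline{y},\overline{z})$ and $(y,z)(\overline{z},\overline{v},u,x)(\overline{x},\overline{y})$.
\end{proof}

When the sign does not matter, we write a site simply as $xyz$.

\section{The Expressive Power of Insertion Systems}
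\label{sec:expressive}

Dabby and Chen~\cite{DC} showed that a context-free grammar expresses any given insertion system.
Indeed, take the sites as non-terminals, rewrite a site as any pair of sites that an insertion makes from it, and rewrite a site accepting nothing as its four symbols.
The converse is the first result of~\cite{HMW}.

\begin{theorem}
\label{thm:cfg}
Every context-free grammar is expressed by some insertion system.
\end{theorem}

Each new site has one freshly written symbol, and we store a grammar symbol there.
The next monomer reads both ends of the site and needs to know which is fresh.
Three cyclically ordered colors tell it, as in the bounded time-stamps of Israeli and Li~\cite{IL}.

\begin{proof}
Put the grammar in Chomsky normal form, and add $A \to AA$ for any non-terminal $A$ that has no rule.
Using a blank $\square$, write $A \to t$ as $A \to t\,\square$ and $S \to \varepsilon$ as $S \to \square\,\square$.
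Every rule now has the form $A \to XY$, and erasing blanks recovers the original language.

\textbf{The system.}
Let $\Sigma$ consist of the triples $(X,i,j)$, where the \emph{label} $X$ is a grammar symbol or $\square$, and the \emph{color} $i$ and \emph{note} $j$ lie in $\mathbb{Z}_3$.
Of two symbols with different colors, the \emph{winner} is the one whose color is one more than the other's, modulo~3.
For all $x,z \in \Sigma$ of different colors, with winner $(A,i,j)$, and every rule $A \to XY$, include the types
\begin{gather*}
[x,z \mapsto (X, j+1, \col x),\ (Y, j+1, \col z)]^-,\\
[x,z \mapsto (Y, j+1, \col x),\ (X, j+1, \col z)]^+,
\end{gather*}
where $\col$ denotes color.
Say that a site $xyz$ \emph{represents} $X$ if $x$ and $z$ have different colors, their winner has label $X$ and note $\col y$, and the other two symbols have non-terminal labels.
The initiator is $\site{xxz}^-$ with $x = (S,0,0)$ and $z = (S,1,0)$, which represents $S$.

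\textbf{Derivations.}
A site representing a terminal or blank accepts nothing.
A site $xyz$ representing a non-terminal $A$ accepts one type for each rule $A \to XY$.
Since $j = \col y$, the fresh symbols $u$ and $v$ win against $y$ in the new sites $uxy$ and $yzv$, and their notes are the colors of the new middle symbols.
By Lemma~\ref{lem:shift}, the new sites represent $X$ and $Y$, in that order.
So the constructed polymers represent exactly the strings derivable from $S$, and the terminal ones represent exactly those without non-terminals.

\textbf{Expression.}
For $s \in \Sigma$, let $g(s) = g(s^*)$ be the label of $s$ if that label is a terminal, and $\varepsilon$ otherwise.
Then $g$ maps a site representing a terminal $t$ to $t$, and a site representing $\square$ to $\varepsilon$.
Hence $g(L(\mathcal{S}))$ is the given language.
A terminal polymer represents either $t_1 \square\, t_2 \square \cdots t_\ell \square$ or $\square\,\square$, with four symbols per site, so $\kappa = 16$ suffices.
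\end{proof}

\section{Positive Results for Polymer Growth}
\label{sec:positive}

With $O(r^2)$ monomer types, the deterministic construction of Dabby and Chen~\cite{DC} reaches length $n = 2^{\Theta(r)}$ in $O(\log^3(n))$ expected time.
Hescott, Malchik, and Winslow improved this as follows.

\begin{theorem}
\label{thm:construction}
For every integer $r \geq 1$, some insertion system with $O(r^2)$ monomer types deterministically constructs a polymer of length $n = 2^{\Theta(r^3)}$.
The construction time has expectation $O(\log^{5/3}(n))$ and an exponentially decaying tail.
\end{theorem}

From~\cite{HMW} we keep the plan of storing a self-duplicating three-digit counter in a site, the use of a blocking symbol, and the union bound for the running time.
What changes is the counter.
Three forward shifts $abc \to bca \to cab \to abc$ rewrite the digits in turn, and the second and third each read the digit just written, which is all that a carry requires.
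When there is no carry, a backward shift $bca \to abc$ also completes the increment, and this supplies the duplicate.

\begin{proof}
Let $\Sigma$ consist of a blocking symbol $\#$ and digits $a_i, b_i, c_i$ for $0 \leq i \leq r$.
Write $i'$ for $i \bmod r$; the digits $a_r$ and $b_r$ stand for a zero produced by an overflow.
The initiator is $\site{a_0 b_0 c_0}^-$.
The monomer types are given by three rules, each taken with both signs:
\begin{align}
&[\,a_i, c_h \mapsto \#,\ a_{i'+1}\,] && (h < r), \label{eq:a}\\
&[\,b_j, a_i \mapsto u_i,\ b_{j' + \lfloor i/r \rfloor}\,] && (i > 0), \label{eq:b}\\
&[\,c_h, b_j \mapsto \#,\ c_{h + \lfloor j/r \rfloor}\,] && (h < r), \label{eq:c}
\end{align}
where $u_i = a_i$ for $i < r$ and $u_r = \#$.
There are $k = 6r(r+1)$ types.
No two of the same sign read the same pair, so each site accepts at most one type.
A site $\#yz$ accepts none.

\textbf{Increment.}
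Call a site $a_i b_j c_h$ a \emph{counter} of \emph{value} $N = i' + rj' + r^2h$.
If $N \geq r^3$, then $h = r$ and the counter accepts nothing.
Otherwise $h < r$; put
\[ I = i'+1, \qquad J = j' + \lfloor I/r \rfloor, \qquad H = h + \lfloor J/r \rfloor. \]
By Lemma~\ref{lem:shift}, rules \eqref{eq:a}, \eqref{eq:b}, and \eqref{eq:c} apply in turn:
\[
\begin{array}{lcll}
a_i\, b_j\, c_h & \longrightarrow & \#\, a_i\, b_j, & b_j\, c_h\, a_I,\\[2pt]
b_j\, c_h\, a_I & \longrightarrow & \bm{u_I\, b_j\, c_h}, & c_h\, a_I\, b_J,\\[2pt]
c_h\, a_I\, b_J & \longrightarrow & \#\, c_h\, a_I, & \bm{a_I\, b_J\, c_H}.
\end{array}
\]
This leaves two blocked sites and the two sites in bold.
The counter $a_I b_J c_H$ has value
\[ I' + rJ' + r^2H \;=\; I' + rJ + r^2h \;=\; I + rj' + r^2h \;=\; N+1. \]
The site $u_I b_j c_h$ is blocked if $I = r$, and is otherwise another counter of value $N+1$.
So three insertions turn a counter of value $N$ into two counters of value $N+1$, or into one if $r$ divides $N+1$.

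\textbf{Length.}
The value runs from $0$ to $r^3$, so the insertion tree has height $D = 3r^3$ and the system is deterministic.
All but $r^2$ of the $r^3$ increments double the number of counters.
Hence $2^{r^3 - r^2} \leq n-1 \leq 2^{3r^3}$.

\textbf{Running time.}
Give every type concentration $1/k$, so that each waiting time $X$ has $\E[e^{X/(2k)}] = 2$.
There are at most $2^D$ root-to-leaf paths, each with at most $D$ independent waiting times.
Therefore $\E[e^{T/(2k)}] \leq 2^D \cdot 2^D \leq e^{5r^3}$, and Markov's inequality gives
\[ \mathrm{Prob}[\,T > 2k(5r^3 + t)\,] \leq e^{-t} \qquad \text{for all } t \geq 0. \]
In particular, $\E[T] \leq 2k(5r^3+1) = O(r^5) = O(\log^{5/3}(n))$.
\end{proof}

For illustration, here is the first increment for $r \geq 2$ in the original notation.
New monomers are bold, and $\diamond$ marks the sites that accept a monomer.
\[
\begin{array}{c}
(a_0,b_0) \diamond (b_0^*,c_0^*)\\[2pt]
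(a_0,b_0) \bm{(\#^*,a_0^*,c_0,a_1)} \diamond (b_0^*,c_0^*)\\[2pt]
(a_0,b_0) (\#^*,a_0^*,c_0,a_1) \diamond \bm{(a_1^*,b_0^*,a_1,b_0)} \diamond (b_0^*,c_0^*)\\[2pt]
(a_0,b_0) (\#^*,a_0^*,c_0,a_1) \bm{(\#^*,c_0^*,b_0,c_0)} \diamond (a_1^*,b_0^*,a_1,b_0) \diamond (b_0^*,c_0^*)
\end{array}
\]
The two marked sites in the last line are $\site{a_1b_0c_0}^+$ and $\site{a_1b_0c_0}^-$.

\section{Negative Results for Polymer Growth}
\label{sec:negative}

It remains to show that Theorem~\ref{thm:construction} is optimal.
Fix a system that deterministically constructs a polymer $P$ of length $n$.
We begin with two observations from~\cite{HMW}.

\begin{lemma}
\label{lem:tree}
Each site of a constructed polymer accepts at most one type, and no site occurs twice on a root-to-leaf path of the insertion tree.
\end{lemma}

\begin{proof}
Suppose such a site accepts types $m \neq m'$.
Some run uses $m'$, so $m'$ occurs in $P$.
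But by Lemma~\ref{lem:shift}, $m$ and $m'$ are accepted by the same sites, so some run reaches a terminal polymer without using $m'$, a contradiction.
If a site occurred twice on a path, the insertions leading from one occurrence to the other could be repeated forever.
\end{proof}

A site $xyz$ contains three pairs of symbols.
Its two neighboring monomers supply $xy$ and $yz$, and the inserted monomer reads $xz$.
Counting sites thus amounts to counting triangles, for which we use the standard Cauchy--Schwarz proof of the weighted Loomis--Whitney inequality~\cite{Friedgut,LW}.

\begin{lemma}
\label{lem:count}
Let $w$ be non-negative weights on $\Delta \cup \{Q,R\}$ with sum at most $W$.
If the $i$th insertion on a root-to-leaf path places $m_i$ between $p_i$ and $q_i$, then
\[ \sum_i \sqrt{w(p_i)\, w(m_i)\, w(q_i)} \;\leq\; 2W^{3/2}. \]
\end{lemma}

\begin{proof}
Let $A_{xy}$, $B_{yz}$, and $C_{xz}$ be the total weights of the elements of $\Delta \cup \{Q,R\}$ that end in $(x,y)$, begin with $(\overline{y},\overline{z})$, and have the form $[x,z \mapsto \cdot,\cdot]^-$, respectively.
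Each of these arrays has sum at most $W$.
No site repeats on the path, so the sites $\site{xyz}^-$ contribute at most
\[ \sum_{x,z} \sqrt{C_{xz}} \sum_y \sqrt{A_{xy} B_{yz}}
\;\leq\; \sum_{x,z} \sqrt{C_{xz}} \Big( \sum_y A_{xy} \Big)^{1/2} \Big( \sum_y B_{yz} \Big)^{1/2}
\;\leq\; W^{3/2}, \]
by Cauchy--Schwarz in $y$ and then in $(x,z)$.
The same computation applies to the sites $\site{xyz}^+$, using the elements that begin with $(\overline{x},\overline{y})$, end in $(y,z)$, and have the form $[x,z \mapsto \cdot,\cdot]^+$.
\end{proof}

\begin{theorem}
\label{thm:length}
If a system with $k$ monomer types deterministically constructs a polymer of length $n$, then $n = 2^{O(k^{3/2})}$.
\end{theorem}

\begin{proof}
With all weights equal to~1, Lemma~\ref{lem:count} says that the insertion tree has height at most $2(k+2)^{3/2}$.
The tree is binary and has $n-1$ leaves.
\end{proof}

For the time bound we use the concentrations as weights.\footnote{The proof of Theorem~5.3 in the arXiv version of~\cite{HMW} minimizes $\sum_{i=1}^k x_i/c_i$, where type $i$ has concentration $c_i$ and is used $x_i$ times on a path, subject to $\sum x_i = \Omega(\log n)$ and $k = \Omega(\log^{2/3}(n))$.
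It takes the ratios $x_i/c_i$ to be equal at the minimum.
However, the minimum over concentrations is $(\sum \sqrt{x_i})^2$, which is $\Theta(\log^{4/3}(n))$ when $x_1 = \Theta(\log n)$, $x_2 = \dots = x_k = 1$, and $k = \Theta(\log^{2/3}(n))$.
So those constraints alone do not give the bound.}

\begin{theorem}
\label{thm:time}
If a system deterministically constructs a polymer of length $n$, its expected construction time is $\Omega(\log^{5/3}(n))$.
\end{theorem}

\begin{proof}
Let $\tau = \E[T] + 1$.
We may assume $\tau$ is finite, so every type in $P$ has positive concentration.
Set $\gamma(Q) = \gamma(R) = 1$ and $w = \tau^{2/5}\gamma$; these weights sum to at most $3\tau^{2/5}$.

Consider a node of the insertion tree where $m$ is inserted between $p$ and $q$.
A step to a child \emph{drops} one neighbor $d$, namely $q$ for the left child and $p$ for the right.
Define the \emph{cost} of this step to be
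\[ \lambda = \frac{1}{w(d)} + \sigma, \qquad \text{where} \quad \sigma = \frac{1}{w(m)} + \sqrt{w(p)\,w(m)\,w(q)}. \]

\textbf{Every path is cheap.}
On any root-to-leaf path, $\sum_i 1/\gamma(m_i)$ is the expected total waiting time, and so is at most $\tau - 1$.
Each dropped monomer is $Q$, $R$, or one inserted on the path, and none is dropped twice.
So $\sum_i 1/\gamma(d_i) \leq \tau + 1$.
By Lemma~\ref{lem:count}, the total cost of the path is at most
\[ 2\tau/\tau^{2/5} + 2(3\tau^{2/5})^{3/2} \;\leq\; 13\,\tau^{3/5}. \]

\textbf{Some path is expensive.}
At a node as above, let $\mu = \min(w(p), w(q))$.
If $w(m) \leq 1$ then $\sigma \geq 1$, and otherwise $\sigma \geq \mu$.
Both $1$ and $\mu$ exceed $e^{-1/\mu}$, so
\[ e^{-1/w(p)} + e^{-1/w(q)} \;\leq\; 1 + e^{-1/\mu} \;\leq\; 1 + \sigma \;\leq\; e^{\sigma}. \]
Thus the values of $e^{-\lambda}$ for the two steps sum to at most~1, as in Kraft's inequality.
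One of the steps therefore keeps at least a fraction $e^{-\lambda}$ of the leaves below the node.
Following such steps from the root reduces $n-1$ leaves to one, so their total cost is at least $\ln(n-1)$.

Combining the two bounds gives $\E[T] \geq (\ln(n-1)/13)^{5/3} - 1$.
\end{proof}

\end{document}
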